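\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Cellular Resolutions Beyond Tropical Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tconv}{tconv}
\DeclareMathOperator{\ini}{in}


\begin{document}

\begin{abstract}
Block and Yu showed that generic tropical polytopes minimally resolve the Alexander duals of the initial ideals of the $2\times2$ minors of a matrix. We construct a minimal cellular resolution for the dual of every monomial ideal with the same row-graded Hilbert function, and we show that the cell complex cannot always be regular. We also answer a question of Cartwright and Sturmfels: the simplicial complexes of these ideals are shellable when there are at most three columns, but not in general when there are four or more.
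\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a field and $S=\Bbbk[x_{ij}]$ the polynomial ring in the entries of an $r\times n$ matrix. We number the rows $1,\dots,r$ and the columns $0,\dots,n-1$, and we grade $S$ by rows, so that $\deg x_{ij}=e_i\in\ZZ^r$. Let $J$ be the ideal of $2\times 2$ minors, and put
$$
\Hc(r,n)=\{\text{monomial ideals of $S$ with the same $\ZZ^r$-graded Hilbert function as } J\}.
$$
These are the torus fixed points of the {\em Hilbert scheme of the diagonal} of Cartwright and Sturmfels \cite{CS}, who proved that they are all square free. Hence $I\in\Hc(r,n)$ is the Stanley--Reisner ideal of a simplicial complex $\Delta_I$ on the set of variables. For a face $G$, let $m_G$ be the product of the variables outside $G$. The {\em Alexander dual} $I^*$ is generated by the monomials $m_G$.

Suppose that the cells of a CW complex $X$ are labeled by monomials so that, for each monomial $m$, the cells whose labels divide $m$ form a subcomplex $X_{\le m}$. We say that $X$ {\em supports a free resolution} of the ideal generated by its vertex labels if its homogenized cellular chain complex is one. This happens exactly when every $X_{\le m}$ is empty or acyclic \cite{BW,MS}. The complex $X$ is {\em regular} if its cells are attached by embeddings.

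A list $V$ of $r$ points in the tropical projective space $\TP^{n-1}=\RR^n/\RR(1,\dots,1)$ assigns a weight to each variable. For generic $V$ the initial ideal $\ini_V(J)$ lies in $\Hc(r,n)$, and the main theorem of Block and Yu \cite{BY} says that the tropical convex hull $\tconv(V)$ supports a minimal linear free resolution of $\ini_V(J)^*$. Our main result extends this to all of $\Hc(r,n)$.

\begin{theorem}\label{thm:main}
For all $r,n$ and every $I\in\Hc(r,n)$, there is a contractible CW complex $X_I$ which supports a minimal linear free resolution of $I^*$ over every field. Its number of $i$-dimensional cells is
$$
\binom{r+n-i-2}{r-i-1,\;n-i-1,\;i}.
$$
It can be chosen regular if $\min(r,n)\le 3$, or if each codimension one face of $\Delta_I$ lies in at most two facets. For $I=\ini_V(J)$ with $V$ generic, it is $\tconv(V)$.
\end{theorem}

The set $\Hc(r,n)$ contains the monomial initial ideals of $J$ after arbitrary linear changes of coordinates in the rows, the ideals of all triangulations of a product of two simplices, and the monomial special fibers of Mustafin varieties \cite{CHSW,CS}. Already for $n=2$ it has $2^r(r+1)^{r-2}$ elements \cite{CS}, of which only $r!$ have the form $\ini_V(J)$. The first assertion of the theorem also holds with $J$ replaced by the ideal of any multiplicity-free variety (Corollary \ref{cor:mf}).

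One would like $X_I$ always to be polyhedral, or at least regular. This is impossible.

\begin{theorem}\label{thm:nonregular}
Let $n\ge5$ and $r\ge10$, or let $(r,n)=(9,5)$. There is an $I\in\Hc(r,n)$ such that no regular CW complex supports a minimal free resolution of $I^*$, over any field.
\end{theorem}

Some monomial ideals have no minimal CW resolution at all \cite{Ve}. The usual way to obtain one is from a shelling \cite{BW}, and Cartwright and Sturmfels asked whether $\Delta_I$ is always shellable \cite[Remark 2.7]{CS}. We determine the values of $n$ for which this is so. In particular, Theorem \ref{thm:main} cannot be proved by shelling $\Delta_I$.

\begin{theorem}\label{thm:shell}
If $n\le3$, then $\Delta_I$ is shellable for every $r$ and every $I\in\Hc(r,n)$. If $n\ge4$ and $r\ge13$, or if $(r,n)=(12,4)$, then $\Delta_I$ is not shellable for some $I\in\Hc(r,n)$.
\end{theorem}

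Earlier extensions of \cite{BY} allow non-generic weights, as in Dochtermann, Joswig and Sanyal \cite{DJS}, or infinite weights, as in Almousa, Dochtermann and Smith \cite{ADS}. There the cell complex is dual to a subdivision of a polytope, whereas $\Delta_I$ need not even be a manifold. On the whole of $\Hc(r,n)$, the ideals were known to be Cohen--Macaulay \cite[Corollary 2.6]{CS}, so the linearity of the resolution is not new; its cellular structure is. Fl{\o}ystad, Gabrielsen and Mafi \cite{FGM} found minimal cellular resolutions for a related family, the duals of polarizations of Artinian monomial ideals. They also used an example of Hall \cite{Ha} to obtain non-shellable members of that family. The same example, in the form given in \cite{CCMW}, is the input for the second half of Theorem \ref{thm:shell}.

Section \ref{sect:proof} contains the proof of Theorem \ref{thm:main}, and Section \ref{sect:three} gives the shellings for $n\le3$. In Section \ref{sect:max} we build elements of $\Hc(r,n)$ from maximum classes and derive both counterexamples.

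\section{From Hilbert Functions to Cell Complexes}\label{sect:proof}

In this section the rows may have different lengths. We write $G+x$ and $G-x$ for adding and removing a vertex. The {\em shape} of a set of variables is the vector in $\NN^r$ that counts its elements in each row. Two simplicial complexes are {\em equinumerous} if they have the same number of faces of each shape. Equivalently, their Stanley--Reisner ideals have the same $\ZZ^r$-graded Hilbert function.

For $c\in\NN^r$ let $F(c)=\{x_{ij}:j<c_i\}$. A complex is {\em Borel} if all its facets have this form. A Borel complex is determined by the shapes of its faces. We call $\Delta$ a {\em CS complex} if it is equinumerous with a Borel complex, which we then call the Borel complex of $\Delta$. Up to reversing the columns, the ideals of Borel complexes are the radical Borel-fixed ideals. We use two known facts.
\begin{itemize}
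\item[(F1)] A monomial ideal with the same $\ZZ^r$-graded Hilbert function as the ideal of a Borel complex is square free \cite[Propositions 2.4 and 2.5]{CDG}.
\item[(F2)] $\Hc(r,n)$ consists of the ideals of the complexes equinumerous with the Borel complex $Z_{r,n}$, whose facets are the sets $F(\one+a)$ with $a\in\NN^r$ and $|a|=n-1$ \cite[Theorem 2.1 and its proof]{CS}.
\end{itemize}

\begin{lemma}\label{lem:sat}
Let $\Delta$ be a CS complex and let $x,y$ lie in the same row. If $G+x$ and $G+y$ are faces of $\Delta$, then so is $G+x+y$.
\end{lemma}

\begin{proof}
We may assume $x\ne y$ and $x,y\notin G$. Write the ideal of $\Delta$ as $\bigoplus_m mI_m$, where $m$ runs over the monomials in the other variables. Each $I_m\subset\Bbbk[x,y]$ is one of
$$
0,\quad\langle xy\rangle,\quad\langle x\rangle,\quad\langle y\rangle,\quad\langle x,y\rangle,\quad\langle1\rangle .
$$
Replace every $\langle x\rangle$ by $\langle y\rangle$ and every $\langle xy\rangle$ by $\langle y^2\rangle$. This preserves inclusions and Hilbert functions, so it yields a monomial ideal with the same Hilbert function. If the lemma fails, then $I_m=\langle xy\rangle$ for the product $m$ of the variables in $G$. The new ideal then contains $my^2$ but not $my$, contrary to (F1).
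\end{proof}

Fix distinct $x,y$ in one row of a CS complex $\Delta$. Let $C$ be the complex of faces avoiding both, and put $A=\{G\in C:G+x\in\Delta\}$ and $B=\{G\in C:G+y\in\Delta\}$. By Lemma \ref{lem:sat},
$$
\Delta=C\,\cup\,(x*A)\,\cup\,(y*B)\,\cup\,\bigl(xy*(A\cap B)\bigr).
$$
Here $xy$ is the closed edge, and a join with the void complex is void. The classical combinatorial shift of $\Delta$ from $y$ to $x$ is
$$
\Delta'=C\,\cup\,\bigl(x*(A\cup B)\bigr)\,\cup\,\bigl(xy*(A\cap B)\bigr).
$$
It is equinumerous with $\Delta$, so it is again a CS complex.

Let $\codim G=\dim\Delta-\dim G$. A complex is {\em homotopy Cohen--Macaulay} if the link of each face $G$ is $(\codim G-2)$-connected, where $(-1)$-connected means nonempty. Such a complex is pure and Cohen--Macaulay over every field, and pure shellable complexes have this property \cite[Section 11]{Bj}.

\begin{proposition}\label{prop:hcm}
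A CS complex is homotopy Cohen--Macaulay if its Borel complex is.
\end{proposition}

\begin{proof}
We first show that the property passes from $\Delta'$ to $\Delta$. Taking the link of a face $G\in C$ preserves both displayed formulas, with $A,B,C$ replaced by their links. So it is enough to compare the links of $\emptyset$, $x$, $y$ and $xy$. Put $E=A\cap B$. If $E$ is void, then so is $A$ or $B$, and $\Delta'\cong\Delta$. Assume that $E$ is not void.

The link of $xy$ is $E$ in both complexes. The link of $x$ in $\Delta'$ is the union of $A\cup(y*E)=\lk_\Delta x$ and $B\cup(y*E)\cong\lk_\Delta y$, and these meet in the cone $y*E$. Hence
$$
\lk_{\Delta'}x\;\simeq\;\lk_\Delta x\,\vee\,\lk_\Delta y,
$$
and each summand is at least as highly connected as the wedge. Finally, in both $\Delta$ and $\Delta'$ the closed stars of $x$ and $y$ meet in $xy*E$, so their union is contractible. Collapsing this union gives $C/(A\cup B)$ in both cases. Thus $\Delta\simeq\Delta'$.

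Now apply shifts with $x$ to the left of $y$ for as long as they change the complex. Each change lowers the sum, over all faces, of the column indices of their vertices, so the process stops. At the end $B\subset A$ for all such pairs. By Lemma \ref{lem:sat}, every facet that contains $y$ then contains $x$. So we have reached the Borel complex of $\Delta$.
\end{proof}

The next lemma is a version of a result of Herzog and Takayama \cite{HT}.

\begin{lemma}\label{lem:poly}
A Borel complex is shellable if the shapes of its facets form the set $P$ of bases of a discrete polymatroid. In particular, $Z_{r,n}$ is shellable.
\end{lemma}

\begin{proof}
List $P$ in decreasing lexicographic order. Let $c'$ precede $c$, and let $i$ be the first index at which they differ. By the exchange property there is a $j$ with $c'_j<c_j$ and $c''=c+e_i-e_j\in P$. Since $j>i$, the vector $c''$ precedes $c$. The set $F(c'')\cap F(c)$ omits just one vertex of $F(c)$, and that vertex is not in $F(c')$.
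\end{proof}

We now build the cell complex one label at a time. A similar induction, with homology in place of homotopy, appears in \cite{CT}.

\begin{proposition}\label{prop:cw}
Let $I$ be the ideal of a homotopy Cohen--Macaulay complex $\Delta$. Then a contractible CW complex supports a minimal linear free resolution of $I^*$ over every field.
\end{proposition}

\begin{proof}
For each face $G$ we create some cells {\em of type $G$}, with dimension $\codim G$ and label $m_G$. We arrange that the cells whose types contain $G$ form a contractible subcomplex $X_G$. For each facet we create one vertex.

Let $c=\codim G\ge1$, and suppose that the faces of smaller codimension have been treated. The complex $X_{>G}=\bigcup X_{G+v}$, where $v$ runs over the vertices of $\lk G$, has dimension less than $c$. The intersection of the $X_{G+v}$ for $v\in\sigma$ is $X_{G\cup\sigma}$ if $\sigma\in\lk G$, and is empty otherwise. By the nerve theorem, $X_{>G}\simeq\lk G$. If $c=1$, then $X_{>G}$ is a nonempty finite set, and we join its points by a tree. If $c\ge2$, then $\lk G$ is $(c-2)$-connected of dimension $c-1$, so there is a homotopy equivalence from a wedge of $(c-1)$-spheres to $X_{>G}$. We attach a $c$-cell along each sphere. In both cases the resulting complex $X_G$ is contractible.

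Put $X=X_\emptyset$. For a monomial $m$, let $G$ be the set of variables not dividing $m$. Then $X_{\le m}$ is $X_G$ if $G\in\Delta$, and is empty otherwise. So $X$ supports a resolution of $I^*$. The degree of a label exceeds the dimension of its cell by a constant, so the resolution is linear and minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F2), Lemma \ref{lem:poly} and Proposition \ref{prop:hcm}, the complex $\Delta_I$ is homotopy Cohen--Macaulay. Proposition \ref{prop:cw} gives $X_I$. The ranks in a linear resolution of $I^*$ are determined by its Hilbert series, and hence by the $f$-vector of $\Delta_I$. They are therefore the same for all $I\in\Hc(r,n)$. For $I=\ini_V(J)$ they are the face numbers of $\tconv(V)$ by \cite{BY}, and these are the stated multinomial coefficients \cite[Corollary 25]{DS}.

If $\min(r,n)\le3$, there are no cells of dimension above two. For $c=2$ we attach the cells along the fundamental cycles of a spanning tree of the graph $X_{>G}$. These are embedded circles, so $X_I$ is regular.

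Suppose next that each codimension one face lies in at most two facets. Call $G$ {\em interior} if each codimension one face containing $G$ lies in exactly two. In a Cohen--Macaulay complex, any two facets are joined by a sequence of facets in which neighbors share a codimension one face. So if $G$ is not interior, then $\lk G$ has no top homology, and there is no cell of type $G$. If $G$ is interior, then $\lk G$ is homeomorphic to a sphere. This is clear for $\codim G\le1$. For larger codimension the vertex links of $\lk G$ are spheres by induction, so $\lk G$ is a closed manifold. It is also a homotopy sphere, and the topological Poincar\'e conjecture, which is a theorem in every dimension \cite{Fr,MT,Ne}, applies. By induction, $X_{>G}$ is the dual cell decomposition of this sphere, and we attach one cell to it by a homeomorphism. Thus $X_I$ is regular, and its face poset is opposite to the poset of interior faces.

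For $I=\ini_V(J)$, the complex $\Delta_I$ triangulates a product of two simplices, and the poset just described is the labeled face poset of $\tconv(V)$ \cite{BY,DS}. A regular CW complex is determined by its face poset.
\end{proof}

\begin{example}
The ideal of $Z_{3,2}$ is $I=\langle x_{11}x_{21},\,x_{11}x_{31},\,x_{21}x_{31}\rangle=I^*$. All three facets contain the triangle $G=\{x_{10},x_{20},x_{30}\}$, so $I$ comes from no triangulation. The complex $X_I$ is any of the three paths through its three vertices, with both edges of type $G$. Unlike in the tropical case, it is not unique.
\end{example}

An irreducible subvariety of a product of projective spaces is {\em multiplicity-free} if each of its multidegrees is $0$ or $1$.

\begin{corollary}\label{cor:mf}
Let $Y$ be a multiplicity-free variety over an algebraically closed field, and let $I$ be a monomial ideal with the same multigraded Hilbert function as the ideal of $Y$. Then $I$ is square free, and $I^*$ has a minimal linear free resolution supported on a contractible CW complex.
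\end{corollary}

\begin{proof}
By a theorem of Brion (see \cite{Br} and \cite[Theorem D]{CCC}), the ideal of $Y$ has the Hilbert function of the ideal of a Borel complex. Its facets are the $F(\one+a)$ for which the multidegree of type $a$ is nonzero. These vectors $a$ are the bases of a discrete polymatroid \cite[Theorem A]{CCLMZ}. Now apply (F1), Lemma \ref{lem:poly}, and Propositions \ref{prop:hcm} and \ref{prop:cw}.
\end{proof}

\section{Shellings for at Most Three Columns}\label{sect:three}

Recall that an order of the facets of a pure complex is a {\em shelling} if, for each facet $F$, the faces of $F$ that lie in no earlier facet are exactly those containing a certain set $R(F)$. The entry $h_i$ of the $h$-vector then counts the facets with $|R(F)|=i$.

\begin{lemma}\label{lem:aug}
Let $G\ne G'$ be faces of the same shape in a CS complex $\Delta$. Then $G+v\in\Delta$ for some $v\in G'\setminus G$.
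\end{lemma}

\begin{proof}
We use induction on $|G\setminus G'|$, for all CS complexes at once. Choose $x\in G\setminus G'$ and $y\in G'\setminus G$ in the same row. If $G-x=G'-y$, use Lemma \ref{lem:sat}. Otherwise apply the induction hypothesis to the faces $G$ and $G'-y+x$ of the shift $\Delta'$. It gives $v\in G'\setminus G$ with $v\ne y$ and $G-x+v\in A\cup B$. If $G-x+v\in A$, then $G+v\in\Delta$. If $G-x+v\in B$, then $G-x\in A\cap B$, and so $G+y\in\Delta$.
\end{proof}

By repeating this, we can {\em walk} from $G$ to $G'$. Each step adds an element of $G'\setminus G$, which gives a face, and then removes an element of $G\setminus G'$ from the same row.

The greedy procedure below is modeled on the peeling of two-dimensional ample classes in \cite{CCMW}.

\begin{proposition}\label{prop:three}
If $n\le3$ and $I\in\Hc(r,n)$, then $\Delta=\Delta_I$ is shellable.
\end{proposition}

\begin{proof}
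For $n=1$, $\Delta$ is a simplex. For $n=2$, it has $2r$ vertices and $r$ facets of size $r+1$. Order the facets so that each one after the first shares a codimension one face with an earlier one. Each of them adds at most one new vertex, hence exactly one, so this is a shelling.

Let $n=3$. There is exactly one facet $F_{jk}$ of each shape $\one+e_j+e_k$, where $j=k$ is allowed. Call a face of shape $\one+e_k$ a {\em $k$-ridge}, and a face of shape $\one$ a {\em transversal}. A codimension one face lying in two facets is a $k$-ridge for some $k$.

Let $\Gamma$ be generated by some but not all of the facets. Assume that $\Gamma$ is equinumerous with the Borel complex $Z_\Gamma$ having the same facet shapes. This holds when $\Gamma$ has one facet. It suffices to add one more facet by a shelling step which preserves the assumption. Call $k$ {\em active} if some $F_{kl}$ lies in $\Gamma$. Call $F=F_{jk}\notin\Gamma$ {\em addable} if at least one of $j,k$ is active and, for each active $i\in\{j,k\}$, some $i$-ridge of $F$ lies in $\Gamma$.

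\smallskip\noindent{\em Adding an addable facet is such a step.}
Choose one of these ridges for each active $i\in\{j,k\}$, and let $R$ be the set of vertices of $F$ that they omit. The faces of $F$ not containing $R$ lie in $\Gamma$. Suppose that $R\in\Gamma$. Repeated use of Lemma \ref{lem:sat} in $\Gamma$ shows that the union of the rows of $F$ meeting $R$ is a face of $\Gamma$. If $j=k$ or $|R|=2$, the only facet containing this union is $F$, which is not in $\Gamma$. If $j\neq k$ and only $j$ is active, the union has two elements in row $k$, which makes $k$ active. So $R\notin\Gamma$, and we have a shelling step with $R(F)=R$.

The same argument applies to $Z_\Gamma$ and $F(\one+e_j+e_k)$, with a set $R$ of the same shape. Hence the two enlarged complexes are equinumerous.

\smallskip\noindent{\em An addable facet exists.}
Suppose not. Then the following holds.
\begin{itemize}
\item[$(*)$] If $F_{jk}\notin\Gamma$ has a $j$-ridge in $\Gamma$, then $k\ne j$, the index $k$ is active, and no $k$-ridge of $F_{jk}$ lies in $\Gamma$.
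\end{itemize}
Since $\Delta$ is connected in codimension one, some facet satisfies the hypothesis of $(*)$. Hence there are an index $k$ and $k$-ridges $E\notin\Gamma$ and $E'\in\Gamma$ such that $E$ contains a transversal $U\in\Gamma$. Choose these data so that $t=|E'\setminus E|$ is minimal.

By Lemma \ref{lem:aug}, $F=E'+v$ is a facet of $\Delta$ for some $v\in E\setminus E'$. Let $l$ be the row of $v$, so that $F=F_{kl}$, and take $v'\in E'\setminus E$ in row $l$. The $k$-ridge $F-v'$ is closer to $E$ than $E'$ is, so it is not in $\Gamma$. Thus $F\notin\Gamma$. By $(*)$, we have $l\ne k$, and no $l$-ridge of $F$ lies in $\Gamma$.

Choose a transversal $U'\subset E'$, agreeing with $U$ in row $k$ if possible. Then $|U\setminus U'|\le t$, $v\in U$ and $v'\in U'$. A walk from $U'$ to $U$ in $\Gamma$ passes through an $l$-ridge $D'\in\Gamma$ with $D'\subset U\cup U'$. The $l$-ridge $D=U'+v$ of $F$ is not in $\Gamma$, and it contains the transversal $U'\in\Gamma$. Since $D'\setminus D\subset(U\setminus U')-v$, we have $|D'\setminus D|<t$. This contradicts the choice of $t$.
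\end{proof}

\section{Monomial Ideals from Maximum Classes}\label{sect:max}

Write $[p]=\{1,\dots,p\}$. A set $K\subset\{0,1\}^p$ {\em shatters} $T\subset[p]$ if it projects onto $\{0,1\}^T$. It is a {\em $d$-maximum class} if it shatters no set of size greater than $d$ and has $\Phi_d(p)=\sum_{i\le d}\binom pi$ elements. Thus $K$ is empty for $d<0$, and is the whole cube for $d\ge p$. A {\em $T$-cube} of $K$ is a face of the cube with free coordinates $T$ whose vertices all lie in $K$. Its {\em position} is the vector of its other coordinates, and $K^T$ is the set of positions of the $T$-cubes. The following facts are standard; see \cite{GW} and \cite[Sections 2 and 3]{CCMW}.
\begin{itemize}
\item[(M1)] If $K$ is $d$-maximum, then so are its coordinate projections. The class $K^T$ is $(d-|T|)$-maximum, and the complement of $K$ is $(p-d-1)$-maximum.
\item[(M2)] For $0\le d\le p$, a $d$-maximum class has exactly one $T$-cube for each $T$ of size $d$, and each of its cubes lies in one of these. For $d=1$ they form a tree.
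\item[(M3)] The sign vectors of the regions of a generic arrangement of $p$ affine hyperplanes in $\RR^d$ form a $d$-maximum class. Its $d$-dimensional cubes correspond to the vertices of the arrangement.
\end{itemize}

\begin{lemma}\label{lem:glue}
For each subset $\tau$ of a finite set $N$, let $C_\tau\subset\{0,1\}^p$ be $(d-|\tau|)$-maximum. Suppose that $C_{\tau'}\subset C_\tau$ whenever $\tau\subset\tau'$. Then $\bigcup_\tau C_\tau\times\{\one_\tau\}$ is $d$-maximum, where $\one_\tau$ is the indicator vector of $\tau$.
\end{lemma}

\begin{proof}
The size is correct by Vandermonde's identity. Suppose that $\sigma\cup\tau$ is shattered, with $\sigma\subset[p]$ and $\tau\subset N$. The vectors that equal $1$ on $\tau$ show that $C_\tau$ shatters $\sigma$. Hence $|\sigma|+|\tau|\le d$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $K\subset\{0,1\}^p$ be $d$-maximum, with $0\le d\le p$. There is an increasing chain $(K_s)_{s\in\ZZ}$ of $s$-maximum classes with $K_d=K$ and $0\notin K_{d-1}$.
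\end{lemma}

\begin{proof}
We find $K_{d-1}$ by induction on $d$. For $d=0$ it is empty. For $d\ge1$, the class $K^{\{p\}}$ contains a $(d-2)$-maximum class $K'$ avoiding $0$. Put
$$
K_{d-1}=(K^{\{p\}}\times\{1\})\cup(K'\times\{0\}).
$$
This lies in $K$, avoids $0$, and is $(d-1)$-maximum by Lemma \ref{lem:glue} with the last coordinate flipped. Repeating the construction gives the smaller classes, and applying it to complements gives the larger ones.
\end{proof}

Fix such a chain, and let $r\ge p$ and $n\ge2$. For $a\in\NN^r$ with $|a|=n-1$, put $T(a)=\{i\le p:a_i>0\}$, and let $w(a)$ be the position of the unique $T(a)$-cube of $K_{|T(a)|}$. Define a set $F_a$ of variables row by row. In a row $i\in[p]\setminus T(a)$ it has the single element $x_{i,w(a)_i}$. In every other row $i$ it consists of $x_{i0},\dots,x_{i,a_i}$. Let $\Delta_n(K_\bullet)$ be the complex with facets $F_a$.

\begin{proposition}\label{prop:embed}
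The ideal of $\Delta_n(K_\bullet)$ lies in $\Hc(r,n)$.
\end{proposition}

\begin{proof}
Let $G$ be a set of variables. Let $U$ be the set of rows $i\le p$ in which $G$ is $\{x_{i0}\}$ or $\{x_{i1}\}$, and record these choices in $u\in\{0,1\}^U$. Let $T$ be the set of the other rows $i\le p$ that meet $G$. Let $g_i$ be the largest column index of $G$ in row $i$, or $0$ if there is none, and put
$$
s=n-1-\sum_{i\in T}(g_i-1)-\sum_{i>p}g_i .
$$
We have $G\subset F_a$ if and only if $a_i\ge g_i$ for all $i\in T$ and all $i>p$, and $w(a)$ agrees with $u$ on $U\setminus T(a)$. We claim that $G$ is a face if and only if $u$ lies in the projection of $K_s^T$ to $U$.

If $G\subset F_a$, then $T\subset T(a)$ and $|T(a)|\le s$. So the $T(a)$-cube with position $w(a)$ lies in $K_s$, and it contains a $T$-cube whose position restricts to $u$. Conversely, by (M2) any such $T$-cube of $K_s$ lies in a $T'$-cube of $K_s=K_{|T'|}$ with $|T'|=\min(s,p)$. Put $a_i=g_i$ for $i\in T$ and for $i>p$, put $a_i=1$ on $T'\setminus T$, and put $a_i=0$ elsewhere. If $s>p$, add $s-p$ to $a_1$. Then $|a|=n-1$, $T(a)=T'$ and $G\subset F_a$. This proves the claim.

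Now fix $U$ and the part of $G$ outside the rows $U$. By (M1), exactly $\Phi_{s-|T|}(|U|)$ choices of $u$ give a face, and these faces have the same shape. So the number of faces of each shape does not depend on the chain. When $K_s$ is the set of vectors with at most $s$ ones, every $w(a)$ is zero and the complex is $Z_{r,n}$. The result follows from (F2).
\end{proof}

\subsection*{A Complex without a Shelling}

Starting from Hall's example \cite{Ha}, Chalopin, Chepoi, Moran and Warmuth \cite[Theorem 4.5]{CCMW} obtained a $3$-maximum class $K\subset\{0,1\}^{12}$ in which every point lies in at least two $3$-dimensional cubes.

\begin{proof}[Proof of Theorem \ref{thm:shell}]
The first statement is Proposition \ref{prop:three}. For the second, extend this class $K$ to a chain. If $n>4$ and $r\ge13$, the link of $\{x_{r1},\dots,x_{r,n-4}\}$ in $\Delta_n(K_\bullet)$ is isomorphic to $\Delta_4(K_\bullet)$. Links in a shellable complex are shellable, so we may assume $n=4$ and $r\ge12$.

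Suppose that there is a shelling. Since $h_i=\binom{r-1}{i}\binom{3}{i}$ by \cite[Section 2]{CS}, every facet $F$ has $|R(F)|\le3$. The $3$-dimensional cubes of $K$ correspond to the facets $F_{\one_T}$ with $T\subset[12]$ and $|T|=3$. Let $F=F_{\one_T}$ be the last of these in the shelling.

For $j\in T$, the tree $K^{T-j}$ has ten edges. Its edge in direction $j$ meets another edge, say in direction $j'$, at an endpoint with $j$-th coordinate $u_j$. Then $F-x_{j,1-u_j}$ lies in the earlier facet $F_{\one_{T-j+j'}}$, so $x_{j,1-u_j}\in R(F)$. These three vertices make up all of $R(F)$.

The point of the $T$-cube with coordinates $1-u_j$ for $j\in T$ lies in a second $3$-dimensional cube of $K$. The facet of that cube precedes $F$ and contains $R(F)$, which is a contradiction.
\end{proof}

\subsection*{A Resolution without a Regular Cell Structure}

Our obstruction to regularity is a cycle with a coefficient $2$. The idea of using such a cycle against resolutions with coefficients $0,\pm1$ goes back to Reiner and Welker \cite{RW}.

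\begin{lemma}\label{lem:obstruct}
Let $I$ be the ideal of a Cohen--Macaulay complex $\Delta$, and suppose that a regular CW complex supports a minimal free resolution of $I^*$. Let $G_0\subset G_1\subset\dots\subset G_c$ be a saturated chain of faces ending in a facet, with $c\geq 1$. Assume that each $\lk G_i$ has one-dimensional top reduced homology over $\Bbbk$. Then $\lk G_0$ carries a nonzero integral top-dimensional cycle whose coefficient on $G_c\setminus G_0$ is $0$ or $\pm1$.
\end{lemma}

\begin{proof}
By Hochster's formula \cite[Corollary 1.40]{MS}, every cell has label $m_G$ and dimension $\codim G$ for some face $G$, which we again call its type. The number of cells of type $G$ is the dimension of the top reduced homology of $\lk G$. Write the integral boundary map as $\partial=\sum_v\partial_v$, where $\partial_v$ takes type $G$ to type $G+v$. Since $\partial^2=0$, the maps $\partial_v$ anticommute. Let $\varepsilon$ send every vertex to $1$, let $e$ be the cell of type $G_0$, and put
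$$
z(v_1,\dots,v_c)=\varepsilon\,\partial_{v_1}\cdots\partial_{v_c}\,e .
$$
This function is alternating and is supported on the facets of $\lk G_0$. It is a cycle because $\varepsilon\partial=0$.

By minimality, a nonzero $\Bbbk$-linear combination of positive-dimensional cells of one type has nonzero boundary. So some $\partial_{v_1}\cdots\partial_{v_c}e$ is nonzero. It is a multiple of a single vertex, and hence $z\ne0$.

Finally, there is just one cell of each type $G_i$. Up to sign, the coefficient of $z$ on $G_c\setminus G_0$ is therefore a product of incidence numbers. In a regular CW complex these are $0$ or $\pm1$.
\end{proof}

We now construct a suitable maximum class. Let $\lambda=y_1+y_2+y_3+y_4-y_5$ on $\RR^5$. Choose a basis $f_0,\dots,f_3$ of $\ker\lambda$ which is generic subject to $f_0$ having positive coordinates, and choose $f_4$ with $\lambda(f_4)=1$. For $0\le s\le4$ put
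$$
W_s=\operatorname{span}(f_0,\dots,f_{s-1}),\qquad E_s^\pm=W_s\pm f_s .
$$
Let $H_s^\pm\subset\{0,1\}^5$ be the set of open orthants that meet $E_s^\pm$, where $0$ stands for the positive orthant. By (M3), $H_s^\pm$ is $s$-maximum. For $s\le3$ we have $E_s^\pm\subset W_{s+1}$, and large multiples of a point of $W_{s+1}$ in an open orthant stay in that orthant after adding $\pm f_{s+1}$. So each of $H_s^+,H_s^-$ lies in each of $H_{s+1}^+,H_{s+1}^-$.

The {\em link at $0$} of a class is the simplicial complex of those $\sigma$ for which the class has a $\sigma$-cube containing $0$. Let $D_s^\pm$ be the link at $0$ of $H_s^\pm$. Then $D_0^+=\{\emptyset\}$, and $D_0^-$ is void. For $s\ge1$, the facets of $D_s^\pm$ are the sets of vanishing coordinates of the vertices of the simple unbounded polyhedron $E_s^\pm\cap\RR^5_{\ge0}$. Hence $D_s^\pm$ is a ball of dimension $s-1$. The facets of its boundary correspond to the extreme rays of the recession cone $W_s\cap\RR_{\ge0}^5$, and each of these rays meets exactly one of $E_{s-1}^+,E_{s-1}^-$. So the boundary is $D_{s-1}^+\cup D_{s-1}^-$, and these two pieces have no common facet. Starting with $\delta_0^+=[\emptyset]$ and $\delta_0^-=0$, we can therefore orient the fundamental chains $\delta_s^\pm$ of the balls so that
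\begin{equation}\label{eq:delta}
\partial\delta_s^+=\partial\delta_s^-=\delta_{s-1}^+-\delta_{s-1}^- .
\end{equation}
The vertices of $E_4^+\cap\RR_{\ge0}^5$ are $e_1,\dots,e_4$. Thus $D_4^+$ is the cone with apex $5$ over the boundary of the simplex $\{1,2,3,4\}$, and $5$ is not a vertex of $D_s^\pm$ for $s\le3$.

Let $N=\{6,7,8,9\}$. Put $\eta(\tau)=+$ for the eight subsets
$$
\emptyset,\quad 6,\quad 7,\quad 68,\quad 79,\quad 678,\quad 679,\quad N,
$$
and put $\eta(\tau)=-$ for the other subsets of $N$. By Lemma \ref{lem:glue},
$$
K=\bigcup_{\tau\subset N}H_{4-|\tau|}^{\eta(\tau)}\times\{\one_\tau\}\subset\{0,1\}^9
$$
is $4$-maximum. Its link at $0$ is the $3$-dimensional complex
$$
L=\{\tau\cup\sigma:\ \tau\subset N,\ \sigma\in D_{4-|\tau|}^{\eta(\tau)}\}.
$$

\begin{lemma}\label{lem:two}
The reduced Euler characteristic of $L$ is $-1$. Every nonzero integral $3$-cycle of $L$ has a nonzero even coefficient on the facet $\{1,2,3,5\}$.
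\end{lemma}

\begin{proof}
For $\tau\ne N$, the faces $\tau\cup\sigma$ contribute zero to the reduced Euler characteristic, because $\sigma$ ranges over a ball. The face $N$ contributes $-1$.

Write a $3$-cycle as $z=\sum_\tau[\tau]*z_\tau$, where $z_\tau$ is a top-dimensional chain of $D_{4-|\tau|}^{\eta(\tau)}$. Let $[\tau+j:\tau]$ denote the incidence numbers of the simplex $N$. The equation $\partial z=0$ says that
$$
\partial z_\tau=(-1)^{|\tau|+1}\sum_{j\in N\setminus\tau}[\tau+j:\tau]\,z_{\tau+j}\qquad\text{for }\tau\ne N.
$$
The right side is supported on the boundary of the ball $D_{4-|\tau|}^{\eta(\tau)}$. Hence $z_\tau=c_\tau\delta_{4-|\tau|}^{\eta(\tau)}$ for an integer $c_\tau$, and this also holds for $\tau=N$. Comparing the coefficients of $\delta^+_{3-|\tau|}$ by means of \eqref{eq:delta} gives
$$
c_\tau=(-1)^{|\tau|+1}\sum_{j\,:\,\eta(\tau+j)=+}[\tau+j:\tau]\,c_{\tau+j}.
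$$
So $z\ne0$ forces $c_N\ne0$. Moreover, $c_\emptyset$ is $\pm c_N$ times the sum of the signs of those orderings of $N$ whose initial segments all have $\eta=+$. There are exactly two such orderings, $(6,8,7,9)$ and $(7,9,6,8)$, and both are odd. Therefore $c_\emptyset=\pm2c_N$. The coefficient of $z$ on $\{1,2,3,5\}$ is $\pm c_\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonregular}]
Extend $K$ to a chain with $0\notin K_3$, and let $I\in\Hc(r,n)$ be the ideal of $\Delta_n(K_\bullet)$. Put
$$
G_0=\{x_{10},\dots,x_{r0}\}\cup\{x_{r1},\dots,x_{r,n-5}\},
$$
where the second set is empty if $n=5$. A facet $F_a$ contains $G_0$ if and only if $w(a)=0$ and $a_r\ge n-5$. Since $0\notin K_3$, these conditions force $a=\one_T+(n-5)e_r$ with $T\subset[9]$ and $|T|=4$. So $x_{i1}\mapsto i$ identifies $\lk G_0$ with $L$.

In particular, $L$ is Cohen--Macaulay over every field. By Lemma \ref{lem:two}, its top homology is one-dimensional. The links in $L$ of the faces $5$, $15$, $125$ and $1235$ are boundaries of simplices. If a regular CW complex supported a minimal resolution of $I^*$, then Lemma \ref{lem:obstruct} would give a nonzero integral $3$-cycle of $L$ with coefficient $0$ or $\pm1$ on $\{1,2,3,5\}$. This contradicts Lemma \ref{lem:two}.
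\end{proof}

\section{Conclusion and Future Directions}

A minimal cellular resolution with the face numbers of a generic tropical polytope exists at every monomial point of the Hilbert scheme of the diagonal. It can be chosen regular for $n\le3$, but not always for $n\ge5$. We have not decided whether it can always be chosen regular for $n=4$, and we do not know the smallest values of $r$ for which Theorems \ref{thm:nonregular} and \ref{thm:shell} have examples. Our examples are built combinatorially. It remains open whether regularity or shellability can fail on the main component of the Hilbert scheme, that is, for special fibers of Mustafin varieties.

\end{document}
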